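# Order continuity beyond lattice homomorphisms: band criteria and regular sublattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilokopytov characterized order continuous vector lattice homomorphisms by their action on bands and, under a dimension hypothesis, by their action on regular sublattices. We extend the band criterion to the order bounded operators of *finite overlap*, which include all finite linear combinations of homomorphisms, and prove that this class is optimal in a precise sense. We give a one-sided version valid for all order bounded operators, and determine what the original condition means for an arbitrary linear operator. We also describe all homomorphisms satisfying the sublattice criterion, with no dimension hypothesis, and obtain its counterpart for closures in Banach lattices. This answers both questions posed after Bilokopytov's theorem.

## 1. Introduction

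All vector lattices are real and Archimedean, and all operators are linear. "Homomorphism" means vector lattice homomorphism. We write $F_u$ for the ideal of $F$ generated by $u$, and $A^{dd}$ for the band generated by $A$. A sublattice is *regular* if suprema computed in it are suprema in the ambient lattice.

### Known results

**Theorem 0** (Bilokopytov [B1, Theorem 3.10]). *For a homomorphism $T:F\to E$ the following are equivalent:*

- (i) *$T$ is order continuous;*
- (ii) *$T$ preserves arbitrary suprema;*
- (iii) *$\ker T$ is a band and $TF$ is regular in $E$;*
- (iv) *$T^{-1}B$ is a band for every band $B\subset E$;*
- (v) *$T(G^{dd})\subset (TG)^{dd}$ for every set $G\subset F$;*
- (v′) *$T(G^{dd})\subset (TG)^{dd}$ for every ideal $G\subset F$.*

*They imply each of the next two conditions, and are equivalent to them if $\dim TF_f=\infty$ for some $f\in F_+$:*

- (vi) *$TH$ is regular in $E$ for every regular sublattice $H\subset F$;*
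- (vi′) *$TH$ is regular in $E$ for every order dense sublattice $H\subset F$.*

Bilokopytov asked whether (vi) implies (i) assuming only $\dim TF=\infty$, and whether there is a version of (i)⇔(v) for positive operators [B1, Questions 3.12 and 3.13]. To my knowledge neither question has been answered in the literature.

The sequel [B2, §5] adds further equivalent conditions for homomorphisms, notably uo-continuity. The action of disjointness preserving operators on bands was studied earlier by Gutman [Gu], from whom we borrow the word "shadow". For an order bounded operator into a Dedekind complete lattice, the classical band criterion requires the null ideal of *every* operator in the ideal generated by $T$ to be a band [AB1, §1.4]. The criteria below involve only $T$.

### New results

The *shadow* of an operator $T:F\to E$ is the map
$$\sigma_T(G)=(TG)^{dd},\qquad G\text{ an ideal of }F.$$
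Condition (v′) makes sense for every operator. It says that $\sigma_T(G^{dd})=\sigma_T(G)$.

**Definition.** An operator $T$ has *finite overlap* if, for every $u\in F_+$ and every disjoint family $(g_i)_{i\in\Lambda}$ of positive elements of $F_u$,
$$\bigcap_{J\subset\Lambda\text{ finite}}\sigma_T(G_J)=\{0\}.$$
Here $G_J$ is the ideal generated by $\{g_i:i\notin J\}$.

Recall that $T$ is *$n$-disjoint* [BHP] if $|Tf_0|\wedge\dots\wedge|Tf_n|=0$ for all pairwise disjoint $f_0,\dots,f_n$. Homomorphisms are $1$-disjoint.

**Theorem 1.** *The operators $F\to E$ of finite overlap form a vector space containing all $n$-disjoint operators. For an order bounded operator $T$ of finite overlap, in particular for any finite linear combination of homomorphisms, the following are equivalent:*

- (a) *$T$ is order continuous;*
- (b) *$T^{-1}B$ is order closed for every band $B\subset E$;*
- (c) *$T$ satisfies* (v′).

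This fails for countable sums of homomorphisms (Example 6). Taking signs into account gives a criterion for all order bounded operators.

**Theorem 2.** *For every order bounded $T:F\to E$ the following are equivalent:*

- (a) *$T$ is order continuous;*
- (b) *$T^{-1}(B+E_+)$ is order closed for every band $B\subset E$;*
- (c) *$(Tf)^+\in\{(Tg)^+:g\in A\}^{dd}$ whenever $A\subset F$ is directed upward with supremum $f$, or directed downward with infimum $f$.*

*If $T$ is positive, upward directed sets suffice in* (c).

For a homomorphism, the upward case of (c) follows by applying (v) to $\{g^+:g\in A\}$. So Theorem 2 also contains (v)⇒(i).

The next theorem determines how much the shadow says about order continuity. Together, Theorems 1–3 answer Question 3.13.

**Theorem 3.**

1. *An operator $T:F\to E$ satisfies* (v′) *if and only if there are a vector lattice $\widehat E$, containing $E$ as a regular sublattice, and an order continuous positive operator $S:F\to\widehat E$ with $\sigma_S=\sigma_T$, both shadows being computed in $\widehat E$.*
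2. *Let $F$ have a strong unit, let $E$ be Dedekind complete, and let $T:F\to E$ be positive. Every positive $S:F\to E$ with $\sigma_S=\sigma_T$ is order continuous if and only if $T$ satisfies* (v′) *and has finite overlap.*
3. *Fix $F$ and allow arbitrary codomains. If* (v′) *implies order continuity for positive operators on $F$, then every positive operator on $F$ is order continuous.*

By part 2, in that setting finite overlap is the weakest hypothesis on the shadow under which (v′) forces order continuity. By part 3, the only domains on which no such hypothesis is needed are those with Fremlin's order-continuity property [Fr], where the question is vacuous.

Finally, call a sublattice *elementary* if it has the form $I+\mathbb Ru$, where $I$ is an order dense ideal and $u\in F_+$. Every such subspace is a sublattice, because $\big||h+\lambda u|-|\lambda|u\big|\le|h|$. It is order dense, hence regular.

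**Theorem 4.** *Let $T:F\to E$ be a homomorphism.*

1. *The following are equivalent:*
   - (a) *$TH$ is regular for every regular sublattice $H$;*
   - (b) *$TH$ is regular for every elementary sublattice $H$;*
   - (c) *$T$ is order continuous, or $\dim TF_f<\infty$ for every $f\in F_+$.*
2. *If $E$ is a Banach lattice, the following are equivalent:*
   - (a) *$\overline{TH}$ is regular for every regular sublattice $H$;*
   - (b) *$\overline{TH}$ is regular for every elementary sublattice $H$;*
   - (c) *$T$ is order continuous, or $\overline{TF}$ has order continuous norm.*

In part 1, (a)⇒(c) is contained in Theorem 0. The converse, the reduction to elementary sublattices, and part 2 are new.

Part 1 gives a simple negative answer to Question 3.12. The homomorphism
$$c\oplus c_{00}\to\mathbb R\oplus c_{00},\qquad (x,y)\mapsto(\lim x,\,y)$$
has infinite rank and is not order continuous. It has finite rank on every principal ideal, so it satisfies (vi).

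## 2. Preliminaries

As in [B1], a net is order null if there is a net decreasing to $0$, each member of which dominates the moduli of some tail of the given net. A positive operator $P$ is order continuous exactly when $f_\alpha\downarrow0$ implies $Pf_\alpha\downarrow0$. We use the following standard facts [AB1, LZ].

- The bands form a complete Boolean algebra.
- If $G$ is an ideal and $0\le v\in G^{dd}$, then $[0,v]\cap G$ is directed upward with supremum $v$.
- If $E$ is Dedekind complete and $T:F\to E$ is order bounded, then for $u\ge0$ we have $T^+u=\sup T[0,u]$ and $|T|u=\sup\{|Tg|:|g|\le u\}$.

Let $E^\delta$ be the Dedekind completion of $E$. The map $B\mapsto B\cap E$ is an isomorphism between their algebras of bands. A net in $E$ is order null in $E$ if and only if it is order null in $E^\delta$ [GTX, Corollary 2.9]. Hence replacing $E$ by $E^\delta$ does not affect order continuity, (v′), finite overlap, or condition (c) of Theorem 2.

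We also need a classical truncation device.

**Lemma 5.** *Let $u\ge f_\alpha\downarrow0$ and $\varepsilon>0$. Put*
$$G=\bigcup_\alpha F_{(\varepsilon u-f_\alpha)^+},\qquad h_\alpha=(f_\alpha-\varepsilon u)^+.$$
*Then $G\subset F_u$ is an ideal, $u\in G^{dd}$, $0\le h_\alpha\le u$, and $f_\alpha\le h_\alpha+\varepsilon u$. Every finite subset of $G$ is disjoint from some $h_\alpha$.*

*Proof.* The elements $(\varepsilon u-f_\alpha)^+$ increase to $\varepsilon u$, and $(\varepsilon u-f_\alpha)^+\perp h_\alpha$. All assertions follow. ∎

## 3. Proof of Theorem 1

**The class of operators.** Fix a family $(g_i)$ as in the definition. If $S$ and $T$ have finite overlap, then for finite $J,K$ and scalars $\lambda,\mu$,
$$\sigma_{\lambda S+\mu T}(G_{J\cup K})\subset\sigma_S(G_J)\vee\sigma_T(G_K).$$
Intersect over $J$ and then over $K$, using the infinite distributive law for bands. The result is $\{0\}$, so $\lambda S+\mu T$ has finite overlap.

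Let $T$ be $n$-disjoint, and suppose that $0<e_0\in B:=\bigcap_J\sigma_T(G_J)$. We have $G_J=\sum_{i\notin J}F_{g_i}$. Hence, for every $0<e\in B$ and every finite $J$, there are $i\notin J$ and $f\in F_{g_i}$ with $e\wedge|Tf|>0$. Inductively choose distinct $i_0,\dots,i_n$ and $f_k\in F_{g_{i_k}}$ such that $e_{k+1}:=e_k\wedge|Tf_k|>0$. The $f_k$ are pairwise disjoint, contradicting $n$-disjointness.

**(a)⇒(b).** Bands are order closed.

**(b)⇒(c).** The order closed subspace $T^{-1}((TG)^{dd})$ contains the ideal $G$, so it contains $G^{dd}$. This implication and the previous one hold for all operators.

**(c)⇒(a).** We may assume that $E$ is Dedekind complete. Put $P=|T|$. Since $|Tf|\le P|f|$, it suffices to show that $P$ is order continuous. Let $f_\alpha\downarrow0$. Passing to a tail, assume $f_\alpha\le u$, and put $e=\inf_\alpha Pf_\alpha$.

Fix $\varepsilon>0$ and take $G$ and $h_\alpha$ from Lemma 5. Let $(g_i)_{i\in\Lambda}$ be a maximal disjoint family of nonzero elements of $G_+$. By maximality it generates the band $G^{dd}$.

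Given a finite $J\subset\Lambda$, choose $\alpha$ with $h_\alpha\perp g_i$ for all $i\in J$. If $x\perp G_J$, then $h_\alpha\wedge|x|$ lies in $G^{dd}$ and is disjoint from every $g_i$, so it is zero. Thus $h_\alpha\in G_J^{dd}$. By (v′),
$$Ph_\alpha=\sup\{|Tg|:|g|\le h_\alpha\}\in\sigma_T(G_J).$$
Since $e\le Ph_\alpha+\varepsilon Pu$, we obtain $(e-\varepsilon Pu)^+\in\sigma_T(G_J)$.

This holds for every finite $J$, so finite overlap gives $e\le\varepsilon Pu$. As $\varepsilon$ was arbitrary, $e=0$. ∎

**Example 6.** Define $T:c\to C[0,1]$ by
$$(Tx)(t)=\lim_n x_n+\sum_{n\ge1}2^{-n}x_nt^n.$$
This is a norm convergent sum of rank one homomorphisms. If $x\ne0$, then $Tx$ is a nonzero analytic function, so $\{Tx\}^{dd}=C[0,1]$. Hence (iv), (v) and (v′) all hold. But $1_{\{n>k\}}\downarrow0$ in $c$, while $T1_{\{n>k\}}\ge1$. So $T$ is not order continuous.

In the other direction, the order continuous positive functional $(a,b)\mapsto a+b$ on $\mathbb R^2$ violates (iv) and (v). This is why Theorem 1 uses order closed preimages and ideals.

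**Example 7.** Finite overlap is more general than being locally $n$-disjoint. Let $\mu$ be a probability measure of full support on the Cantor set $K$. Give $M=C(K,[0,1])$ the uniform metric, and define
$$T:C[0,1]\to C_b(M),\qquad (Tf)(y)=\int f\circ y\,d\mu .$$
Every nonempty open subset of $M$ contains a map taking more than $n$ values. So $T$, followed by restriction to such a subset, is never $n$-disjoint.

Given a disjoint positive family $(g_i)$, the sets $\{g_i>0\}$ and the exterior of their union form an open partition of a dense set $D\subset[0,1]$. The maps $y$ with $y(K)\subset D$ are dense in $M$, by approximation with locally constant maps. For each such $y$, finitely many members of the partition cover the ranges of all maps near $y$. So some $\sigma_T(G_J)$ vanishes near $y$. Therefore $T$ has finite overlap.

## 4. Proof of Theorem 2

**(a)⇒(b).** The set $B+E_+=\{e:e^-\in B\}$ is order closed.

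**(b)⇒(c).** Put $B=\{(Tg)^+:g\in A\}^{dd}$. The set $T^{-1}(B+E_+)$ contains $-A$, hence its order limit $-f$. This says that $(Tf)^+\in B$.

**(c)⇒(a).** Assume that $E$ is Dedekind complete. Using only upward directed sets, we first show:
$$\text{if }v_\beta\downarrow0\text{ and }w\le Tv_\beta\text{ for all }\beta,\text{ then }w\le0.\tag{1}$$
Fix one term $v=v_{\beta_0}$ and let $t>0$. Then $tv-v_\beta\uparrow tv$, and
$$(T(tv-v_\beta))^+\le(tTv-w)^+.$$
By (c), $(Tv)^+\in\{(tTv-w)^+\}^{dd}$, so $(Tv)^+\perp(w-tTv)^+$. Letting $t\downarrow0$ gives $(Tv)^+\perp w^+$. But $w^+\le(Tv)^+$, so $w^+=0$. This proves (1). If $T$ is positive, (1) already gives order continuity.

In general, let $u\ge f_\alpha\downarrow0$, fix $\varepsilon>0$, and take $G$ and $h_\alpha$ from Lemma 5. Put
$$b=\sup\{T^+g:g\in[0,u]\cap G\}.$$
Let $v\in[0,u]$. As $g$ runs through $[0,v]\cap G$, we have $v-g\downarrow0$ and $T(v-g)\ge Tv-b$. By (1), $Tv\le b$. Taking the supremum over $v$ gives $T^+u\le b$.

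For each $g\in[0,u]\cap G$ choose $\alpha$ with $h_\alpha\perp g$. Then $h_\alpha+g=h_\alpha\vee g\le u$, so
$$T^+f_\alpha\le T^+u-T^+g+\varepsilon T^+u.$$
Consequently
$$\inf_\alpha T^+f_\alpha\le T^+u-b+\varepsilon T^+u\le\varepsilon T^+u.$$
Thus $T^+$ is order continuous. Replacing $A$ by $-A$ shows that $-T$ also satisfies (c). Hence $T^-$ is order continuous, and so is $T$. ∎

## 5. Proof of Theorem 3

### Representing the shadow

By the Maeda–Ogasawara theorem [AB2, Chapter 7], we may regard $F$ and $E$ as order dense sublattices of $C_\infty(X)$ and $C_\infty(Y)$. Here $X$ and $Y$ are extremally disconnected compact Hausdorff spaces, and $C_\infty$ denotes the continuous extended-real functions that are finite on a dense set. A strong unit of $F$ can be represented by $1$. If $E$ is Dedekind complete, it is an ideal of $C_\infty(Y)$.

For a subset $A$ of $F$ or $E$, let $s(A)$ be the clopen set $\overline{\bigcup_{f\in A}\{f\ne0\}}$. Then $s(A^{dd})=s(A)$, and $s$ is an isomorphism from the algebra of bands onto the algebra of clopen sets. In the latter, the supremum of a family is the closure of its union. Write $F(U)$ for the band of $F$ corresponding to $U$.

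Suppose that $T$ satisfies (v′), and put $\Phi(U)=s(TF(U))$. Then
$$\Phi(s(G))=s(TG)\quad\text{for every ideal }G\subset F.\tag{2}$$
Taking $G=\sum_iF(U_i)$ shows that $\Phi$ preserves arbitrary suprema. Also $\Phi(\varnothing)=\varnothing$.

Now let $\Phi$ be any map from clopen subsets of $X$ to clopen subsets of $Y$ that preserves all suprema, including the empty one. As in Jónsson–Tarski duality, associate with it the relation
$$R=\{(y,x)\in Y\times X: y\in\Phi(U)\text{ for every clopen }U\ni x\}.$$
It is closed, since its complement is the union of the sets $(Y\setminus\Phi(U))\times U$. For clopen $U$,
$$y\in\Phi(U)\iff(y,x)\in R\text{ for some }x\in U.\tag{3}$$
Indeed, if there is no such $x$, compactness gives a finite cover of $U$ by clopen sets $U_k$ with $y\notin\Phi(U_k)$. Hence $y\notin\Phi(U)$. The other implication is immediate.

### Realizing a prescribed shadow

**Proposition 8.** *For every supremum preserving $\Phi$ there are a vector lattice $\widehat E$, an injective order continuous homomorphism $j:E\to\widehat E$, and an order continuous positive operator $S:F\to\widehat E$ with the following property. If $G\subset F$ is an ideal and $A\subset E$ satisfies $s(A)=\Phi(s(G))$, then $(SG)^{dd}=(jA)^{dd}$.*

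*Proof.* **Step 1: a Baire space.** Add an isolated point $*$ to $X$, obtaining $X^*$. Set $f(*)=0$ for $f\in F$, and $\Phi(U)=Y$ whenever $*\in U$. The extended $\Phi$ still preserves suprema. Form its relation $R\subset Y\times X^*$. Then (3) holds, and $(y,*)\in R$ for every $y$.

Give $F_+$ the discrete topology, and put
$$Z=\{(y,x_1,x_2,\dots)\in Y\times(X^*)^{\mathbb N}:(y,x_n)\in R\text{ for all }n\},\qquad\Omega=Z\times F_+^{\mathbb N}.$$
(The last factor is a topological form of the collapsing construction from forcing.) The space $\Omega$ is the product of a compact Hausdorff space and a completely metrizable space. It is therefore Čech-complete, hence Baire [En, §3.9].

Denote the coordinates on $\Omega$ by $y$, $x_n$ and $g_n$. A base for its topology consists of the *boxes*
$$\{y\in V,\ x_n\in U_n\text{ and }g_n=a_n\text{ for }n\le m\},$$
where $V$ and the $U_n$ are clopen and $a_n\in F_+$. By (3), the image of this box under $y$ is
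$$W=V\cap\Phi(U_1)\cap\dots\cap\Phi(U_m).$$
In particular $y:\Omega\to Y$ is open and onto. We need two further facts.

(α) *Under $y$ and under each $x_n$, the preimage of a dense open set is dense.*

For $y$ this follows from openness. Let $D\subset X^*$ be dense and open, and take a nonempty box, which we may shrink so that $m\ge n$. The set $U_n$ is the supremum of the clopen sets $U\subset U_n\cap D$. So $\Phi(U)$ meets $W$ for one of them. Replacing $U_n$ by this $U$ gives a nonempty smaller box on which $x_n\in D$.

(β) *For open $O\subset X$, the open set $\bigcup_n\{x_n\in O\}$ is a dense subset of $\{y\in\Phi(\overline O)\}$.*

The inclusion follows from (3). For a nonempty box inside $\{y\in\Phi(\overline O)\}$, we have $W\subset\Phi(\overline O)$. So $\Phi(U)$ meets $W$ for some clopen $U\subset O$. By (3), the box contains a point with $x_{m+1}\in U$.

**Step 2: the lattice $\widehat E$.** "Almost everywhere" (a.e.) will mean outside a meager set. Let $\widehat E$ consist of the real functions that are defined and continuous on some comeager subspace of $\Omega$, identified when they agree a.e. This is an Archimedean vector lattice. If $0<w\in\widehat E$, continuity gives $\delta>0$ and a nonempty open set $O_w$ on which $w>\delta$ a.e.

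By (α), the maps $f\mapsto f\circ x_n$ on $F$ and $j:e\mapsto e\circ y$ on $E$ are well-defined homomorphisms into $\widehat E$. The map $j$ is injective because $y$ is onto and $\Omega$ is Baire.

These homomorphisms are order continuous. Let $f_\alpha\downarrow0$ in $F$, and take $w$, $\delta$ and $O_w$ as above. The open set $\bigcup_\alpha\{f_\alpha<\delta\}$ is dense in $X^*$. Otherwise some $\delta1_U$, with $U\subset X$ nonempty and clopen, would lie below every $f_\alpha$, contradicting order density of $F$. By (α), some open set $\{f_\alpha\circ x_n<\delta\}$ meets $O_w$. The intersection is nonmeager, so $w\not\le f_\alpha\circ x_n$. Thus $f_\alpha\circ x_n\downarrow0$. The same argument applies to $j$.

**Step 3: the operator.** With the convention $1/\infty=0$, put
$$c_n=\frac{2^{-n}}{1+g_1(x_n)+\dots+g_n(x_n)},\qquad Sf=\sum_{n=1}^\infty c_n\,f(x_n).$$
The coordinates $g_k$ are locally constant. So $c_n:\Omega\to[0,1]$ is continuous, and it is strictly positive a.e. by (α).

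Fix $f\in F$. The open set $\bigcup_k\{g_k=|f|\}$ meets every nonempty box, so it is dense. Consider its comeager subset on which all $f(x_n)$ are finite and all $c_n$ are positive. On the relatively open part where $g_k=|f|$, we have $|c_nf(x_n)|\le2^{-n}$ for $n\ge k$. Hence the series converges locally uniformly on this comeager set. It defines a positive operator $S:F\to\widehat E$.

The partial sums $S_N$ satisfy $0\le S_Nf\le\sum_{n\le N}f\circ x_n$ for $f\ge0$, so they are order continuous. Suppose that $u\ge f_\alpha\downarrow0$ and $0\le w\le Sf_\alpha$ for all $\alpha$. Then
$$w\le S_Nf_\alpha+(S-S_N)u.$$
Taking the infimum over $\alpha$ gives $w\le(S-S_N)u$. The right side tends to zero a.e., so $w=0$. Thus $S$ is order continuous.

**Step 4: its shadow.** For $f\ge0$, fact (β) with $O=\{f>0\}$ shows that $\{Sf>0\}$ and $\{y\in\Phi(s(f))\}$ differ by a meager set. Hence $w\perp SG$ exactly when $w=0$ a.e. on each set $\{y\in\Phi(s(f))\}$ with $f\in G_+$.

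These open sets have dense union in $\{y\in\Phi(s(G))\}$, since $\Phi$ preserves suprema and $y$ is open. By continuity of $w$ on its domain,
$$w\perp SG\iff w=0\text{ a.e. on }\{y\in\Phi(s(G))\}.$$
In the same way, $w\perp jA$ exactly when $w=0$ a.e. on $\{y\in s(A)\}$. So $(SG)^d=(jA)^d$ whenever $s(A)=\Phi(s(G))$. ∎

### Part 1

If $T$ satisfies (v′), apply Proposition 8 to the map $\Phi$ in (2), with $A=TG$. Identify $E$ with $jE$, which is regular because $j$ is an injective order continuous homomorphism.

Conversely, an order continuous $S$ satisfies (v′). If $\sigma_S=\sigma_T$ in $\widehat E$, then $T$ satisfies (v′) as a map into $\widehat E$. Thus every element of $\widehat E$ disjoint from $TG$ is disjoint from $T(G^{dd})$. Applied to elements of $E$, this is (v′) in $E$. ∎

### Part 2

Both (v′) and finite overlap depend only on the shadow. Their sufficiency therefore follows from Theorem 1.

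Conversely, suppose that every positive operator $F\to E$ with shadow $\sigma_T$ is order continuous. Then $T$ is order continuous and satisfies (v′). Represent the strong unit by $1$, so that $F\subset C(X)$. Take $\Phi$ from (2) and its relation $R\subset Y\times X$.

Suppose that finite overlap fails, so that $0<e\in\bigcap_J\sigma_T(G_J)$ for some disjoint family $(g_i)$. Put
$$V=s(e),\qquad N=\bigcap_Js(G_J).$$
By (2), $V\subset\Phi(s(G_J))$ for every $J$. For $y\in V$, the compact sets $\{x\in s(G_J):(y,x)\in R\}$ are nonempty by (3), and they are directed downward. Hence the projection $R\cap(V\times N)\to V$ is onto.

By Gleason's theorem [Gl], every continuous surjection from a compact Hausdorff space onto an extremally disconnected compact Hausdorff space has a continuous right inverse. We obtain a continuous $\varphi:V\to N$ with $(y,\varphi(y))\in R$ for all $y\in V$. Extend $f\circ\varphi$ by zero off $V$, and use multiplication in $C_\infty(Y)$ to define
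$$Qf=e\cdot(f\circ\varphi).$$
Since $|Qf|\le\|f\|_\infty e$, this is a positive operator from $F$ into $E$.

If $f(\varphi(y))\ne0$, then $y\in\Phi(s(f))$ by (3). So $s(Qf)\subset\Phi(s(f))$, and (2) gives $QG\subset\sigma_T(G)$ for every ideal $G$. Since also $0\le T\le T+Q$, we have $\sigma_{T+Q}=\sigma_T$.

The set $N$ misses every $s(g_i)$ and is contained in $s(G_\varnothing)$. Hence $Q$ vanishes on the order dense ideal $G_\varnothing+G_\varnothing^d$, although $Q1=e\neq0$. Thus $Q$ is not order continuous. Neither is $T+Q\ge Q$, a contradiction. ∎

### Part 3

Suppose that $T_0:F\to E$ is positive and not order continuous. Apply Proposition 8 with $\Phi(\varnothing)=\varnothing$ and $\Phi(U)=Y$ for $U\ne\varnothing$. Put $T=S+jT_0$.

For every nonzero ideal $G$, we have $\sigma_S(G)=(jE)^{dd}$ and therefore $\sigma_T(G)=(jE)^{dd}$. So $T$ satisfies (v′). There are $f_\alpha\downarrow0$ and $e>0$ with $T_0f_\alpha\ge e$. Then $Tf_\alpha\ge je>0$, so $T$ is not order continuous. ∎

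## 6. Proof of Theorem 4

We treat both parts together. In part 2 put $\rho(e)=\|e\|$. In part 1 put $\rho(0)=0$ and $\rho(e)=1$ for $e\ne0$. Closures refer to the metric defined by $\rho$, so in part 1 every set is closed. In both cases:

- $|a|\le|b|$ implies $\rho(a)\le\rho(b)$;
- bands are closed, and closures of sublattices are sublattices;
- the sum of a closed subspace and a line is closed.

**(a)⇒(b).** Elementary sublattices are regular.

**(c)⇒(a).** If $T$ is order continuous, then $TH$ is regular by Theorem 0. For part 2, the closure of a regular sublattice of a Banach lattice is regular [B1, Corollary 3.5].

Suppose instead that the second alternative in (c) holds. Let $y_\alpha\downarrow0$ in $L=\overline{TH}$. We must show that $y_\alpha\downarrow0$ in $E$.

In part 1, pass to a tail so that $y_\alpha\le y_0=Tf\in L$, with $f\ge0$. Since $[0,Tf]\cap TF=T[0,f]$, the ideal $L_{y_0}$ lies in $TF_f$. It is finite-dimensional, hence lattice isomorphic to some $\mathbb R^k$. So for every $\varepsilon>0$ we eventually have $y_\alpha\le\varepsilon y_0$, which suffices.

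In part 2, recall that a Banach lattice has order continuous norm if and only if every order bounded disjoint sequence is norm null [MN, Theorem 2.4.2]. This property passes from $\overline{TF}$ to $L$. Hence $\|y_\alpha\|\to0$, which again suffices.

**(b)⇒(c).** Assume that both alternatives in (c) fail. We construct an elementary $H$ for which $\overline{TH}$ is not regular. The construction is an abstract form of collapsing a nowhere dense set, the idea used in [B1, §7].

**Step 1. There is an order bounded disjoint sequence $(x_n)$ in $F_+$ with $\rho(Tx_n)\ge1$.**

Given $a_n\in[0,f]$ and $\varepsilon_n>0$, use the standard disjointification
$$x_n=\Big(a_n-\varepsilon_nf-\sum_{k<n}\varepsilon_k^{-1}a_k\Big)^+\in[0,f].$$
For $k<n$ we have $x_k\le(a_k-\varepsilon_kf)^+$ and $x_n\le\varepsilon_k^{-1}(a_k-\varepsilon_kf)^-$. So the $x_n$ are disjoint. Also, for any disjoint sequence $(y_n)$ in $E_+$,
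$$\Big(y_n-\varepsilon_nTf-\sum_{k<n}\varepsilon_k^{-1}y_k\Big)^+=(y_n-\varepsilon_nTf)^+.\tag{4}$$

In part 1, choose $f$ with $\dim TF_f=\infty$. An infinite-dimensional Archimedean vector lattice contains an infinite disjoint sequence of nonzero positive elements [LZ, §26]. After scaling, we get such a sequence $y_n=Ta_n$ with $a_n\in[0,f]$. Choose $\varepsilon_n$ so that $(y_n-\varepsilon_nTf)^+\ne0$. By (4), $Tx_n\ne0$.

In part 2, the criterion quoted above gives $y\in\overline{TF}$ and disjoint $y_n\in[0,y]\cap\overline{TF}$ with $\|y_n\|\ge4$. Choose $f\in F_+$ with $\|y-Tf\|<1$, and replace $y_n$ by $y_n\wedge Tf$. Now $\|y_n\|\ge3$.

Take all $\varepsilon_n$ equal to some $\varepsilon\in(0,1)$ with $\varepsilon\|Tf\|<1$. Since $|T(a^+\wedge f)-y_n|\le|Ta-y_n|$ for all $a\in F$, we can choose $a_n\in[0,f]$ with $\sum_n\|Ta_n-y_n\|<\varepsilon$. By (4),
$$\|Tx_n-(y_n-\varepsilon Tf)^+\|\le\varepsilon^{-1}\sum_k\|Ta_k-y_k\|<1.$$
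As $\|(y_n-\varepsilon Tf)^+\|\ge2$, it follows that $\|Tx_n\|\ge1$.

**Step 2. Construction of $H$.**

By Theorem 1, there are an ideal $G$ and $0\le v\in G^{dd}$ with $Tv\notin(TG)^{dd}$. Choose $0<e\le Tv$ with $e\perp TG$. Since $Tv\perp T(G^d)$, the order dense ideal $I_1=G+G^d$ satisfies $e\perp TI_1$.

We may assume that $e\perp Tx_n$ for all $n$. Indeed, if $e\wedge Tx_k>0$ for some $k$, replace $e$ by $e\wedge Tx_k$ and delete $x_k$ from the sequence.

Let $D$ be the ideal generated by the $x_n$. Choose $u$ above $v$ and all $x_n$, and put
$$I=(I_1\cap D^d)+D,\qquad H=I+\mathbb Ru.$$
If $x\perp I$, then $x\in D^d$. For $g\in I_1$ we then have $|x|\wedge|g|\in I$, so $x\perp g$. Thus $x=0$. Hence $I$ is order dense and $H$ is elementary.

Moreover, $e\perp TI$, every $x_n$ lies in $I$, and each element of $I$ is disjoint from all but finitely many $x_n$.

**Step 3. The sublattice $L=\overline{TH}=\overline{TI}+\mathbb R\,Tu$ is not regular.**

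Let $A=T([0,u]\cap I)$. For $a\in A$ we have $a+e=a\vee e\le Tu$. So $Tu-e$ is an upper bound of $A$ in $E$. It therefore suffices to prove that $\sup_LA=Tu$.

Let $w\in L$ be an upper bound of $A$, and put $z=(Tu-w)^+\in L$. We must show that $z=0$. For $h\in I_+$ and $k\in\mathbb N$, the inequality $w\ge T(u\wedge kh)$ gives $z\le T\big((u-kh)^+\big)$. Hence
$$z\wedge Th\le T\big((u-kh)^+\wedge h\big)\le\tfrac1kTu.$$
The last inequality holds because $h\le u/k+(h-u/k)^+$ and $(h-u/k)^+\perp(u-kh)^+$. It follows that $z\perp TI$, and so $z\perp\overline{TI}$.

Suppose that $z\ne0$. Then $z\notin\overline{TI}$, so $Tu=\lambda z+m$ for some $\lambda\in\mathbb R$ and $m\in\overline{TI}$. Choose $h\in I$ with $\rho(m-Th)<1$, and then $n$ with $x_n\perp h$. We have
$$0\le Tx_n\le Tu\le|\lambda|z+|Th|+|m-Th|.$$
The element $Tx_n$ is disjoint from the first two summands. Hence $Tx_n\le|m-Th|$, so $\rho(Tx_n)<1$. This contradicts Step 1. Therefore $z=0$, and (b) fails. ∎

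**Corollary 9.** *Let $T:F\to E$ be a homomorphism of Banach lattices such that the norm of $\overline{TF}$ is not order continuous. Then $T$ is order continuous if and only if $\overline{TH}$ is regular for every closed order dense sublattice $H\subset F$.*

*Proof.* The operator $T$ is norm continuous, so $\overline{T\overline H}=\overline{TH}$. The closure of an elementary sublattice is a closed order dense sublattice. Apply Theorem 4(2). ∎
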